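\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{classical}{Local existence and continuation}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Short Proof of Finite-Time Singularity Formation for $C^{1,\alpha}$ Solutions to the Euler Equations on $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Elgindi proved in 2019 that a solution to the 3D incompressible Euler equation with H\"older continuous velocity gradient can become singular in finite time. We give an elementary proof of this theorem for an explicit, compactly supported initial vorticity. Apart from the classical local theory, it uses one pointwise estimate on the Biot--Savart law and a few differential inequalities along particle trajectories.
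\end{abstract}

\tableofcontents

\section{Introduction}

Elgindi's theorem \cite{E} now has several proofs. They construct a self-similar profile, follow infinitely many vortex rings, or analyze the pressure along the flow. The proof given here works directly with the strain $a(t)$ at a stagnation point. We show that a lower bound on $a(t)$ and a pointwise upper bound on the vorticity persist together for as long as the solution exists. The lower bound is a Riccati inequality, so the solution cannot exist forever. We follow particles only while they lie in a shrinking ball, and the argument involves no derivative or H\"older norm of the evolving vorticity.

\subsection{The Euler equation}

The velocity $u$ and pressure $p$ of an ideal fluid on $\R^3$, with no external force, satisfy
\begin{equation}\label{Euler}
\partial_tu+u\cdot\nabla u+\nabla p=0,\qquad \operatorname{div}u=0,\qquad u|_{t=0}=u_0.
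\end{equation}
We write $u\in C^{1,\alpha}_{x,t}([0,T)\times\R^3)$ if $u$, $\nabla u$ and $\partial_tu$ are bounded and $\alpha$-H\"older continuous on $[0,T']\times\R^3$ for each $T'<T$.

\subsection{The vorticity equation}

The vorticity $\omega=\nabla\times u$ solves $\partial_t\omega+u\cdot\nabla\omega=\omega\cdot\nabla u$ and determines the velocity through the Biot--Savart law
\begin{equation}\label{BS}
u(x)=\frac1{4\pi}\int_{\R^3}\frac{\omega(y)\times(x-y)}{|x-y|^3}\,dy.
\end{equation}
Besides standard potential theory, we rely only on the following result. It goes back to Lichtenstein and Gunther and to Beale, Kato, and Majda; see \cite[Chapter 4, Theorems 4.2 and 4.3]{MB}.

\begin{classical}
Let $0<\alpha<1$, let $\omega_0\in C^\alpha(\R^3)$ be compactly supported and divergence-free, and let $u_0$ be given by \eqref{BS}. Then \eqref{Euler}--\eqref{BS} has a unique maximal solution, on an interval $[0,T)$, such that on compact subintervals $u$ is bounded in $C^{1,\alpha}(\R^3)$ and $\omega$ is continuous with bounded support. Its flow map $X$ satisfies
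\begin{equation}\label{Cauchy}
\omega(X(x_0,t),t)=\nabla X(x_0,t)\,\omega_0(x_0).
\end{equation}
If $T<\infty$, then $\int_0^T|\omega(t)|_{L^\infty}dt=+\infty$.
\end{classical}

\subsection{Statement of the Main Theorem}

\begin{definition}
A vector field $u$ on $\R^3$ is \textbf{odd} if it commutes with the reflections in the three coordinate planes. Equivalently, $u_i$ is odd in $x_i$ and even in $x_j$ for $j\ne i$.
\end{definition}

\begin{theorem}\label{Main}
For every sufficiently small $\alpha>0$ there is an odd, divergence-free $u_0\in C^{1,\alpha}(\R^3)\cap L^2(\R^3)$ with compactly supported vorticity for which \eqref{Euler} has a unique odd solution in $C^{1,\alpha}_{x,t}([0,1)\times\R^3)$, and this solution satisfies
\[
\lim_{t\to1}\int_0^t|\omega(s)|_{L^\infty}\,ds=+\infty.
\]
\end{theorem}

\begin{remark}
Compact support gives $|\omega_0(x)|\le C/(1+|x|^\alpha)$, so this contains Theorem 1 of \cite{E}. Our datum also has finite energy and is smooth away from the origin. These refinements were first obtained in \cite{EGM} and \cite{CMZ}, respectively. What is new here is the proof.
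\end{remark}

\begin{remark}
The solution constructed in \cite{E} is exactly self-similar, although this is not part of the statement of the theorem there. We make no such claim for ours.
\end{remark}

\subsection{Previous works on singularity formation}

We concentrate on axi-symmetric flows without swirl. Elgindi \cite{E} perturbs an explicit self-similar solution of a model equation, using coercivity and elliptic estimates in weighted Sobolev spaces together with modulation. Elgindi, Ghoul, and Masmoudi \cite{EGM} localized this solution. C\'ordoba, Mart\'inez-Zoroa, and Zheng \cite{CMZ} found a second proof, in which infinitely many vortex rings are evolved backward from the singular time and compared with an infinite system of ODEs.

Blow-up is now known for every $\alpha<\frac13$, which is the sharp range. Shkoller \cite{Sh} uses a Lagrangian analysis of the strain and the pressure. Chen \cite{Ch} and Shao, Wei, Zhang, and Zhang \cite{SWZZ} construct self-similar profiles and prove their stability up to finitely many modes. Bang and Cheskidov \cite{BC} follow a cascade of separated rings forward in time by means of angular-flux, energy, and moment estimates. These works reach much larger $\alpha$ than we do. Outside this symmetry class, blow-up from smooth data was announced by OpenAI in 2026; see also \cite{Z,ABC}.

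The works closest to ours in method are \cite{BC} and the paper of Yang \cite{Y}. Yang groups rings into blocks, each of which stretches the next into position, and obtains breakdown of a $C^1$ solution. That datum lies in no $C^{1,\alpha}$ and the vorticity stays bounded, so the result does not give Theorem \ref{Main}.

Several of our ingredients are borrowed. The geometry of the flow, the operator $L$ below (a form of $L_{12}$), the variable $|x|^\alpha$, and the gain of a factor $1/\alpha$ in the strain are from \cite{E}. Lemma \ref{Key} is a version of the Key Lemma of Kiselev and \v{S}ver\'ak \cite{KS}; for axi-symmetric versions see \cite{KJ} and \cite[Lemma 3.1]{Y}. Vorticity that is elongated along the axis in anticipation of its compression appears in \cite{CMZ,BC,Y}. In \cite{Y}, as here, the transported bound on $|\omega|/r$ handles vorticity whose position is unknown. The principle that many undeformed scales force a large strain goes back to Bourgain and Li \cite{BL}. Our contribution is the datum \eqref{data} and the closed pair of inequalities \eqref{A}--\eqref{B}, which remove the need for a profile, a decomposition into rings, or an induction on scales.

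\subsection{Organization}

Section \ref{Setup} gives the datum and states the a-priori estimate. Section \ref{BiotSavart} treats the Biot--Savart law and Section \ref{Trajectories} the particle trajectories. Section \ref{Closing} proves the a-priori estimate and Theorem \ref{Main}.

\subsection{Notation}

We write $r=\sqrt{x_1^2+x_2^2}$ and $z=x_3$, and $u_r$ is the component of $u$ in the direction $(x_1,x_2,0)/r$. Off the axis $\{r=0\}$ we set
\[
h=1+\log\frac{|x|}{r},\qquad\text{so that}\qquad h\ge1,\quad rh\le|x|.
\]
There is one small parameter $\eps>0$, and
\[
\alpha=\eps^6,\qquad \gamma=\frac{1-\alpha}{1-4\alpha}.
\]
The letters $c$ and $C$ denote positive absolute constants, independent of $\eps$, which may change from line to line. Every statement below is made for $\eps$ smaller than an absolute constant. In particular $\eps\le\frac1{40}$, so that $1-5\alpha\ge\frac34$ and $1<\gamma\le\frac54$.

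\section{The Setup}\label{Setup}

\subsection{The initial vorticity}

Fix a smooth $\chi:[0,\infty)\to[0,1]$ which equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Define $\omega_0(0)=0$ and, for $x\neq0$,
\begin{equation}\label{data}
\omega_0=q_0\,(x_2,-x_1,0),\qquad q_0=\chi(|x|)\,\frac{z}{|x|}\,R^{\alpha-1},\qquad R(x)=\sqrt{r^2+|x|^{2\gamma}}.
\end{equation}
Near the origin, $|\omega_0|$ is thus comparable to $r^\alpha|z|/|x|$, except in the cusp $r<|x|^\gamma$, where it is smoothed out.

Since $R\ge r$ and $|\nabla R|\le C$ for $0<|x|\le2$, we have $|\omega_0|\le r^\alpha$ and $|\nabla\omega_0|\le Cr^{\alpha-1}$. This gives $\omega_0\in C^\alpha$: for two points at distance $\ell$, use the first bound if one of them has $r\le2\ell$, and the second bound otherwise. Also, $\omega_0$ is divergence-free because $q_0$ is axi-symmetric.

Let $u$ be the corresponding maximal solution on $[0,T)$. The field $u_0$ commutes with every orthogonal map that preserves the axis, and by uniqueness so does $u$. In other words, $u$ is odd and axi-symmetric without swirl. The flow therefore preserves the origin, the axis, and the half-space $\{z>0\}$. As $X$ commutes with the rotations generated by $(x_2,-x_1,0)$, formula \eqref{Cauchy} becomes
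\begin{equation}\label{transport}
\omega=q\,(x_2,-x_1,0),\qquad q(X(x_0,t),t)=q_0(x_0).
\end{equation}
In particular $|\omega|=r|q|$, the function $q$ is odd in $z$, and $zq\ge0$.

\subsection{The strain and the shrinking ball}

Define
\begin{equation}\label{L}
L(\rho,t)=\frac3{8\pi}\int_{|x|>\rho}\frac{r^2z}{|x|^5}\,q(x,t)\,dx,\qquad a(t)=L(0,t).
\end{equation}
The integrand equals $r|z||x|^{-5}|\omega|$, so $0\le L\le a$. Since $\omega$ vanishes at the origin and is bounded in $C^\alpha$ on compact time intervals, $a$ is finite and continuous on $[0,T)$. Set
\[
\lambda(t)=\exp\int_0^ta(s)\,ds,\qquad m=\lambda^\alpha,\qquad d=\lambda^{2-1/\alpha},\qquad \xi(x,t)=\Big(\frac{|x|}{d(t)}\Big)^\alpha.
\]
Here $\lambda$ is the total radial stretching at the origin, $m$ will measure the size of the vorticity, and $d$ is the radius of \emph{the ball} $\{\xi\le1\}$. All three equal $1$ at $t=0$; $\lambda$ and $m$ are nondecreasing and $d$ is nonincreasing. The exponents are chosen so that $\lambda^{1-\alpha}d^\alpha=m$ and $(\lambda^2d)^\gamma=d/\lambda$. Since $0<\gamma-1\le4\alpha$, it follows that in the ball
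\begin{equation}\label{exponents}
\lambda^{1-\alpha}|x|^\alpha=m\xi,\qquad\qquad \xi^4\,\frac{|x|}\lambda\le(\lambda^2|x|)^\gamma\le\frac{|x|}\lambda.
\end{equation}

\subsection{The a-priori estimate}

We will propagate the two inequalities
\begin{gather}
a\ge\frac{\eps m}{\alpha},\tag{A}\label{A}\\
|\omega(x)|\le3m\Big(\xi+\eps^{-3}\frac{|x|}d\Big)\quad\text{for all }x\in\R^3.\tag{B}\label{B}
\end{gather}

\begin{proposition}\label{Apriori}
Suppose that \eqref{A} and \eqref{B} hold on $[0,t]$ for some $t<T$. Then at time $t$, \eqref{A} holds with its right side doubled, and \eqref{B} holds with $3m$ replaced by $2m$.
\end{proposition}

Since $m'=\alpha am$, inequality \eqref{A} says exactly that $m'\ge\eps m^2$. This is the source of the singularity.

The idea behind the proposition is as follows. In the ball, \eqref{A} and \eqref{B} make the vorticity much smaller than the strain, so the flow is close to the hyperbolic flow $(\dot r,\dot z)=L\,(r,-2z)$. The ball shrinks much faster than particles move, so $\xi$ increases along each trajectory. Until $\xi$ reaches $\eps$, a particle feels nearly the full strain $a$, and its vorticity grows to about $\eps m$. It keeps this vorticity until $\xi=1$, because $L\ge0$ and $m$ varies slowly. The region $\eps\le\xi\le1$ contains about $\alpha^{-1}\log(1/\eps)$ dyadic shells, and each contributes at least $c\eps m$ to $a$. This recovers \eqref{A} with a spare factor $\log(1/\eps)$. Finally, the cusp in \eqref{data} ensures that particles leave the ball with $|q|\le2\eps^{-3}m/d$. Since $q$ is transported, they satisfy \eqref{B} wherever they go afterward.

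\section{The Biot--Savart Law}\label{BiotSavart}

Time plays no role in this section.

\begin{lemma}\label{Key}
Let $\omega=q\,(x_2,-x_1,0)$ have compact support, with $q$ axi-symmetric and odd in $z$. Suppose that $|\omega(x)|\le W(|x|)$, where $W(\rho)=b_1\rho^\alpha+b_2\rho$ and $b_1,b_2\ge0$. Then the field \eqref{BS} satisfies, off the axis,
\[
\Big|\frac{u_r}r-L(2|x|)\Big|\le CW(|x|)\,h,\qquad \big|u_3+2L(2|x|)\,z\big|\le CW(|x|)\,|x|.
\]
\end{lemma}

\begin{proof}
Fix $x$ and put $\rho=|x|$ and $\bar x=(0,0,z)$, so that $|x-\bar x|=r$. Write $u=v+w$, where $v$ and $w$ are the parts of \eqref{BS} coming from $|y|>2\rho$ and $|y|\le2\rho$. Both are divergence-free, odd, and axi-symmetric. In particular, their horizontal components vanish at $\bar x$.

On $|y|\le2\rho$ we have $|\omega|\le2W(\rho)$, so $|w(x)|\le CW(\rho)\rho$. Splitting the integral at $|y-x|=2r$, and using the mean value theorem on the outer part, gives
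\[
|w_r(x)|\le|w(x)-w(\bar x)|\le CW(\rho)\Big(\int_{|y|<3r}\frac{dy}{|y|^2}+r\int_{2r<|y|<3\rho}\frac{dy}{|y|^3}\Big)\le CW(\rho)\,rh.
\]

The field $v$ is smooth in $\{|y|<2\rho\}$. On the axis,
\[
v_3(0,0,s)=-\frac1{4\pi}\int_{|y|>2\rho}\frac{(y_1^2+y_2^2)\,q(y)}{|(0,0,s)-y|^3}\,dy,
\]
so $\partial_3v_3(0)=-2L(2\rho)$. Symmetry and incompressibility then give $\nabla v(0)=L(2\rho)\operatorname{diag}(1,1,-2)$. Since $v(-y)=-v(y)$, both $v$ and $\nabla^2v$ vanish at the origin. Using $W(s)\le W(\rho)s/\rho$ for $s\ge\rho$, we find that on $\{|y|\le\rho\}$
\[
|\nabla^3v|\le C\int_{2\rho}^\infty\frac{W(s)}{s^3}\,ds\le C\frac{W(\rho)}{\rho^2},\qquad\text{and hence}\qquad|\nabla v-\nabla v(0)|\le CW(\rho).
\]
Integrating from $\bar x$ to $x$ gives $|v_r(x)-L(2\rho)r|\le CW(\rho)r$. Integrating from $0$ to $x$ gives $|v_3(x)+2L(2\rho)z|\le CW(\rho)\rho$. Adding the bounds on $w$ completes the proof.
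\end{proof}

\section{Particle Trajectories}\label{Trajectories}

From here to the end of Subsection \ref{Lower}, we assume that \eqref{A} and \eqref{B} hold on $[0,t]$. At a point $x$ and time $s\le t$, we abbreviate $L(2|x|,s)$ to $L$.

\subsection{The velocity in the ball}

Let $W(|x|)$ be the right side of \eqref{B}. In the ball $|x|/d\le\xi$, so \eqref{A} gives
\[
W(|x|)\le6\eps^{-3}m\xi\le6\alpha\eps^{-4}a\xi=6\eps^2a\xi.
\]
For small $\eps$, Lemma \ref{Key} therefore shows that in the ball
\begin{equation}\label{velocity}
\Big|\frac{u_r}r-L\Big|\le\eps a\xi h,\qquad|u_3+2Lz|\le\eps a\xi|x|,\qquad|u|\le3a|x|.
\end{equation}
The last bound follows from the first two, because $rh\le|x|$ and $0\le L\le a$. Moreover, \eqref{L} gives
\[
a-L\le C\int_0^{2|x|}W(\rho)\frac{d\rho}\rho\le Cm\xi\,(\alpha^{-1}+\eps^{-3})\le\frac{Cm\xi}\alpha.
\]
Using \eqref{A} once more, we get in the ball
\begin{equation}\label{deficit}
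0\le a-L\le a\min\Big(1,\frac{C\xi}\eps\Big).
\end{equation}

\subsection{Tracing a particle backward}

The next lemma says that a particle in the ball has been moved approximately by a linear map $(r,z)\mapsto(\mu r,\mu^{-2}z)$, and compares $\mu$ with $\lambda$.

\begin{lemma}\label{Particle}
Let $x=X(x_0,t)$ lie in the ball at time $t$ and off the axis. Let $r_0,z_0$ be the coordinates of $x_0$. Then $|x_0|\le1$, and there is a number $\mu>0$ such that, with $\lambda=\lambda(t)$ and $\xi=\xi(x,t)$:
\begin{enumerate}
\item[(i)] $c\lambda\min(1,\eps/\xi)\le\mu\le\lambda$;
\item[(ii)] if $r\ge\eps^3\xi^4|x|$, then $\frac12r\le\mu r_0\le2r$;
\item[(iii)] $|x_0|\le2\mu^2|x|$, and if $|z|\ge r$, then $|z_0|\ge\frac12\mu^2|x|$.
\end{enumerate}
\end{lemma}

\begin{proof}
We evaluate all quantities along the trajectory $s\mapsto X(x_0,s)$, $0\le s\le t$, and a prime denotes $d/ds$.

\medskip
\emph{Step 1: The particle has always been in the ball.}
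Whenever $\xi\le1$, \eqref{velocity} gives
\begin{equation}\label{xi}
\frac{\xi'}\xi=\alpha\frac{|x|'}{|x|}+(1-2\alpha)a\ge(1-5\alpha)a>0.
\end{equation}
So a trajectory cannot enter the ball from outside. Hence $\xi\le1$ on $[0,t]$, and \eqref{velocity}--\eqref{xi} hold on the whole interval. In particular
\begin{equation}\label{integral}
|x_0|\le1,\qquad\int_0^ta\xi\,ds\le\frac43\int_0^t\xi'\,ds\le2.
\end{equation}

\medskip
\emph{Step 2: The stretching factor.}
Let $\mu(s)=\exp\int_0^sL$. The number in the statement is $\mu(t)$, which is at most $\lambda(t)$. By \eqref{xi} we may use $\xi$ as the variable of integration, and \eqref{deficit} gives
\[
\log\frac{\lambda(t)}{\mu(t)}=\int_0^t(a-L)\,ds\le\frac1{1-5\alpha}\int_0^{\xi(t)}\min\Big(1,\frac{C\eta}\eps\Big)\frac{d\eta}\eta\le\frac{C+\log_+(\xi(t)/\eps)}{1-5\alpha},
\]
where $\log_+=\max(\log,0)$. Since $\xi(t)\le 1$ and $\alpha\log(1/\eps)\le1$, the right side is at most $C+\log_+(\xi(t)/\eps)$ with a larger $C$. This proves (i).

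\medskip
\emph{Step 3: The distance to the axis.}
By \eqref{velocity}, $h'=|x|'/|x|-u_r/r\ge-4a-\eps ah$. Together with \eqref{xi}, this gives
\[
\big(\xi(h+8)\big)'\ge a\xi\Big(\frac34(h+8)-4-\eps h\Big)\ge\frac12a\xi h.
\]
Integrating the first bound in \eqref{velocity}, we obtain
\[
\Big|\log\frac{r(t)}{\mu(t)r_0}\Big|\le\eps\int_0^ta\xi h\,ds\le2\eps\,\xi(t)\big(h(t)+8\big).
\]
Under the hypothesis of (ii), $h\le1+3\log(1/\eps)+4\log(1/\xi)$ at time $t$. As $\xi\log(1/\xi)\le1$, the right side above is then at most $C\eps\log(1/\eps)\le\log2$. This proves (ii).

\medskip
\emph{Step 4: The height.}
Consider the planar vector $P=(P_1,P_2)=\mu^2\,(r,z)$, whose length is $\mu^2|x|$. By \eqref{velocity} and $rh\le|x|$,
\[
P'=(3LP_1,0)+E,\qquad|E|\le2\eps a\xi|P|.
\]
Since $L\ge0$, we have $|P|'\ge-2\eps a\xi|P|$. By \eqref{integral}, $|P(s)|\le e^{4\eps}|P(t)|\le2|P(t)|$ for all $s\le t$. The case $s=0$ is the first claim in (iii). Integrating the equation for $P_2$ now gives, with $\mu$, $z$ and $x$ taken at time $t$,
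\[
|z_0-\mu^2z|\le\int_0^t|E|\,ds\le8\eps\mu^2|x|.
\]
If $|z|\ge r$, then $|z|\ge|x|/\sqrt2$, and the second claim follows because $8\eps\le\frac15$.
\end{proof}

\section{Closing the Estimates}\label{Closing}

Subsections \ref{Upper} and \ref{Lower} prove Proposition \ref{Apriori} by inserting Lemma \ref{Particle} into the formula $|\omega(x,t)|=r|q_0(x_0)|$. Since $\omega$ vanishes on the axis, we consider only points with $r>0$.

\subsection{The upper bound on the vorticity}\label{Upper}

Let $x=X(x_0,t)$ lie in the ball. We claim that
\begin{equation}\label{Rlower}
R(x_0)\ge\frac1{2\lambda}\max\big(r,\ \eps^3\xi^4|x|\big).
\end{equation}
If $r\ge\eps^3\xi^4|x|$, then (i) and (ii) give $R(x_0)\ge r_0\ge r/(2\lambda)$. Otherwise $|z|\ge r$, and (i) and (iii) give $|x_0|\ge c\eps^2\lambda^2|x|$. By \eqref{exponents} and $\gamma\le\frac54$,
\[
R(x_0)\ge|x_0|^\gamma\ge c\eps^{5/2}\xi^4\frac{|x|}\lambda\ge\eps^3\xi^4\frac{|x|}\lambda
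\]
for small $\eps$. This proves the claim.

Since $|q_0|\le R^{\alpha-1}$, the two entries of the maximum in \eqref{Rlower} give, respectively,
\begin{align}
|\omega|&\le2\lambda^{1-\alpha}r^\alpha\le2m\xi&&\text{for }|x|\le d,\label{inside}\\
|q|&\le2\eps^{-3}\lambda^{1-\alpha}d^{\alpha-1}=2\eps^{-3}\frac md&&\text{for }|x|=d.\label{exit}
\end{align}
The same argument applies at every time $s\le t$.

Now let $x=X(x_0,t)$ lie outside the ball. If $|x_0|\ge1$, then $R(x_0)\ge1$ and $|q(x,t)|\le1$. If $|x_0|<1$, then the particle lay on the sphere $|x|=d(s)$ at some time $s<t$, and \eqref{exit} applied to it then. As $q$ is transported and $m/d\ge1$ is nondecreasing, in both cases $|q(x,t)|\le2\eps^{-3}m(t)/d(t)$. Thus
\[
|\omega|\le2m\,\eps^{-3}\frac{|x|}d\qquad\text{for }|x|>d.
\]
Together with \eqref{inside}, this is \eqref{B} with $2m$ in place of $3m$.

\subsection{The lower bound on the strain}\label{Lower}

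At time $t$, consider the region
\[
\Sigma=\{r\le z\le2r,\ \ \eps\le\xi\le1\}=\{r\le z\le2r,\ \ \eps^{1/\alpha}d\le|x|\le d\}.
\]
If $x=X(x_0,t)\in\Sigma$, then $z\ge r\ge|x|/\sqrt5$, so every part of Lemma \ref{Particle} applies. We have $\chi(|x_0|)=1$, and (iii) gives $|z_0|/|x_0|\ge\frac14$. Furthermore, by (i)--(iii) and \eqref{exponents},
\[
R(x_0)\le r_0+|x_0|^\gamma\le\frac{2r}\mu+(2\lambda^2|x|)^\gamma\le C\,\frac\xi\eps\,\frac{|x|}\lambda.
\]
Using \eqref{exponents} again and $\eps/\xi\le1$, we conclude that on $\Sigma$
\[
|\omega|=r|q_0(x_0)|\ge c\Big(\frac\eps\xi\Big)^{1-\alpha}\lambda^{1-\alpha}|x|^\alpha\ge c\,\frac\eps\xi\,m\xi=c\eps m.
\]
The integrand in \eqref{L} is nonnegative everywhere and is at least $c|\omega||x|^{-3}$ on $\Sigma$. Therefore
\[
a\ge c\eps m\int_{\eps^{1/\alpha}d}^d\frac{d\rho}\rho=c\log\Big(\frac1\eps\Big)\,\frac{\eps m}\alpha\ge\frac{2\eps m}\alpha
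\]
for small $\eps$, since $c$ does not depend on $\eps$. This completes the proof of Proposition \ref{Apriori}.\qed

\subsection{Proof of Theorem \ref{Main}}

\emph{Step 1: \eqref{A} and \eqref{B} hold on $[0,T)$.}
At $t=0$ we have $m=d=1$ and $|\omega_0|\le|x|^\alpha$, which gives \eqref{B}. On $\{r\le z\le2r,\ |x|\le1\}$ we have $R\le2|x|$, so $|\omega_0|\ge c|x|^\alpha$. Hence $a(0)\ge c\int_0^1\rho^{\alpha-1}d\rho=c/\alpha$, which gives \eqref{A}.

By continuity, the set of $t$ such that \eqref{A} and \eqref{B} hold on $[0,t]$ is closed in $[0,T)$. If $t$ belongs to this set, Proposition \ref{Apriori} improves both inequalities at time $t$ by a fixed factor. Then \eqref{A} persists a little longer because $a$ and $m$ are continuous. For \eqref{B}, note that along any trajectory off the axis $q$ is constant, while the logarithmic derivatives of $r$, $|x|$, $m$ and $d$ are bounded by $C|\nabla u|_{L^\infty}+a/\alpha$. This bound is the same for all trajectories and is locally bounded in time, so \eqref{B} also persists a little longer. The set is thus open as well, and equals $[0,T)$.

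\medskip
\emph{Step 2: Blow-up.}
On $[0,T)$ the function $m$ is finite, $m(0)=1$, and $m'=\alpha am\ge\eps m^2$. Hence $0<1/m(t)\le1-\eps t$, and so $T\le1/\eps$. The continuation criterion gives $\int_0^T|\omega(t)|_{L^\infty}dt=+\infty$. The rescaled solution $Tu(x,Tt)$ has initial vorticity $T\omega_0$, and the same integral for it diverges at time $1$.

\medskip
\emph{Step 3: The solution class.}
What remains is routine. Fix $T'<T$, and in this step let constants depend on the solution and on $T'$. On $[0,T']$, \eqref{BS} gives $|u|\le C(1+|x|)^{-2}$ and $|\nabla u|\le C(1+|x|)^{-3}$. In particular $u_0\in L^2$. The pressure is $p=(-\Delta)^{-1}g$ with $g=\operatorname{tr}\big((\nabla u)^2\big)$, so $\nabla^2p$ is bounded by the Schauder estimate. The identity $(\partial_t+u\cdot\nabla)\nabla u=-(\nabla u)^2-\nabla^2p$ shows that $\nabla u$ is Lipschitz along trajectories. Being $C^\alpha$ in $x$, it is therefore $C^\alpha$ in $(x,t)$. It follows that
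\[
|g(x+y,s)-g(x,t)|\le C(|y|+|s-t|)^\alpha(1+|x|)^{-3}\qquad\text{for }|y|\le1.
\]
Convolving with the kernel of $\nabla(-\Delta)^{-1}$, which has size $|x|^{-2}$, shows that $\nabla p$ is $C^\alpha$ in $(x,t)$. By \eqref{Euler} the same is true of $\partial_tu$, so $u\in C^{1,\alpha}_{x,t}([0,T)\times\R^3)$.

Finally, any odd solution in this class with the same datum satisfies \eqref{Cauchy}, so its vorticity has compact support. Its velocity differs from \eqref{BS} by a harmonic field which is bounded and odd, hence zero. (Sublinear growth would suffice here.) The classical uniqueness statement now applies.\qed

\section{Conclusion}

The proof used three features of the equation: the transport of $q$, the sign of the kernel in \eqref{L}, and the pointwise estimate of Lemma \ref{Key}. Apart from its symmetry, sign, and regularity, the datum entered only through the bound $|q_0|\le R^{\alpha-1}$ and a matching lower bound on $\{|x|\le1,\ |z|\ge|x|/4\}$. The smallness of $\alpha$ is essential to the method, because it is what makes the strain dominate the vorticity in the ball. We do not know whether a similar pair of pointwise inequalities can reach the range $\alpha<\frac13$ of \cite{Sh,Ch,SWZZ,BC}.

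\begin{thebibliography}{99}

\bibitem{ABC} L.~Alp\"oge, T.~Buckmaster, and M.~P. Coiculescu. Finite-time singularity formation for the three-dimensional Euler equations. arXiv:2611.26772, 2026.

\bibitem{BC} J.~Bang and A.~Cheskidov. Sharp finite-time blow-up for unforced axisymmetric Euler without swirl via multiscale data. arXiv:2611.18151, 2026.

\bibitem{BL} J.~Bourgain and D.~Li. Strong ill-posedness of the incompressible Euler equation in borderline Sobolev spaces. \emph{Invent. Math.}, 201:97--157, 2015.

\bibitem{Ch} J.~Chen. Asymptotically self-similar blowup for 3D incompressible Euler with $C^{1,1/3-}$ velocity, I and II. arXiv:2605.15149 and arXiv:2605.15130, 2026.

\bibitem{CMZ} D.~C\'ordoba, L.~Mart\'inez-Zoroa, and F.~Zheng. Finite time singularities to the 3D incompressible Euler equations for solutions in $C^\infty(\R^3\setminus\{0\})\cap C^{1,\alpha}\cap L^2$. arXiv:2308.12197, 2023.

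\bibitem{E} T.~M. Elgindi. Finite-time singularity formation for $C^{1,\alpha}$ solutions to the incompressible Euler equations on $\R^3$. \emph{Ann. of Math. (2)}, 194(3):647--727, 2021.

\bibitem{EGM} T.~M. Elgindi, T.-E. Ghoul, and N.~Masmoudi. On the stability of self-similar blow-up for $C^{1,\alpha}$ solutions to the incompressible Euler equations on $\R^3$. \emph{Camb. J. Math.}, 9(4):1035--1075, 2021.

\bibitem{KJ} I.-J. Jeong and J.~Kim. A simple ill-posedness proof for incompressible Euler equations in critical Sobolev spaces. \emph{J. Funct. Anal.}, 283, 2022.

\bibitem{KS} A.~Kiselev and V.~\v{S}ver\'ak. Small scale creation for solutions of the incompressible two-dimensional Euler equation. \emph{Ann. of Math. (2)}, 180(3):1205--1220, 2014.

\bibitem{MB} A.~J. Majda and A.~L. Bertozzi. \emph{Vorticity and Incompressible Flow}. Cambridge University Press, 2002.

\bibitem{SWZZ} F.~Shao, D.~Wei, P.~Zhang, and Z.~Zhang. Self-similar blow-up solutions of $d$-dimensional incompressible Euler equations with $C^{1,(1-2/d)-}$ velocity. arXiv:2605.19716, 2026.

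\bibitem{Sh} S.~Shkoller. Incompressible Euler blowup below the $C^{1,\frac13}$ threshold. arXiv:2603.10945, 2026.

\bibitem{Y} C.~Yang. Finite-time blow-up with bounded vorticity for the three-dimensional incompressible Euler equations. arXiv:2612.32830, 2026.

\bibitem{Z} F.~Zheng. Finite-time blowup of the Euler equation without forcing. arXiv:2610.02509, 2026.

\end{thebibliography}

\end{document}
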